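# The range of unique information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertschinger, Rauh, Olbrich, Jost and Ay defined a measure $\widetilde{UI}$ of unique information and showed that it bounds from above every measure that depends only on the pair marginals of $(X,Y)$ and $(X,Z)$. We find the matching lower bound. We construct a non-negative information decomposition whose unique information $\underline{UI}$ is the smallest one that cannot grow when the target $X$ is garbled. Like $\widetilde{UI}$, it is additive and asymptotically continuous, and it does not lock. The values compatible with these properties fill exactly the interval $[\underline{UI},\widetilde{UI}]$, and both endpoints have a decision-theoretic meaning. We also disprove the conjecture that $\widetilde{UI}$ is a lower bound on the two-way secret key rate. No target-monotone unique information is such a bound, even up to a constant factor.

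## 1 Introduction

Let $X,Y,Z$ be random variables with finite state spaces $\mathcal X,\mathcal Y,\mathcal Z$ and joint distribution $P$. A *bivariate information decomposition* splits what $Y$ and $Z$ know about the target $X$ into non-negative shared, unique and complementary parts:

$$
\begin{aligned}
MI(X:(Y,Z))&=SI(X:Y;Z)+UI(X:Y\setminus Z)+UI(X:Z\setminus Y)+CI(X:Y;Z),\\
MI(X:Y)&=SI(X:Y;Z)+UI(X:Y\setminus Z),\\
MI(X:Z)&=SI(X:Y;Z)+UI(X:Z\setminus Y).
\end{aligned}
$$

We require these functions to be defined for all finite state spaces and to be independent of the names of the states. Logarithms are binary. A function $UI$ belongs to such a decomposition if and only if

$$0\le UI(X:Y\setminus Z)\le\min\{MI(X:Y),\,MI(X:Y|Z)\}\tag{1}$$

and

$$UI(X:Y\setminus Z)-UI(X:Z\setminus Y)=MI(X:Y)-MI(X:Z).\tag{2}$$

We therefore identify a decomposition with its function $UI$. Bounds on $UI$ translate into opposite bounds on $SI$ and $CI$.

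The framework is due to Williams and Beer [2], and [3] surveys the many proposed solutions. Bertschinger et al. [1] proposed

$$\widetilde{UI}(X:Y\setminus Z)=\min_{Q\in\Delta_P}MI_Q(X:Y|Z),$$

where $\Delta_P$ consists of the distributions with the same $(X,Y)$- and $(X,Z)$-marginals as $P$. Their central result [1, Lemma 3] is that $UI\le\widetilde{UI}$ for every continuous decomposition that satisfies

- **(∗)** $UI$ is constant on each set $\Delta_P$.

Write $Z\sqsupseteq_X Y$ if $Z$ is at least as good as $Y$ in every decision problem about $X$. By Blackwell's theorem [4], this means that there is a Markov chain $X-Z-Y'$ with $(X,Y')$ distributed as $(X,Y)$. The function $\widetilde{UI}(X:Y\setminus Z)$ vanishes exactly in this case, which is called the *Blackwell property*. It satisfies (∗) and all of the following conditions; see [1, Corollary 7 and Lemma 19], [5, 6] and the list in [7, Section II].

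- **(B)** If $Z\sqsupseteq_XY$, then $UI(X:Y\setminus Z)=0$.
- **(M)** *Target monotonicity.* If $X'-X-(Y,Z)$ is a Markov chain, then $UI(X':Y\setminus Z)\le UI(X:Y\setminus Z)$.
- **(A)** *Additivity.* If two triples $(X_i,Y_i,Z_i)$ are independent, then the unique information of the joint system is the sum of their unique informations.
- **(C)** *Asymptotic continuity.* If $P,P'$ have total variation distance $\epsilon$, then $|UI_P-UI_{P'}|\le c\,\epsilon\log|\mathcal X|+\zeta(\epsilon)$. Here $c$ and $\zeta$ do not depend on the state spaces, and $\zeta(\epsilon)\to0$ as $\epsilon\to0$.
- **(L)** *No locking.* $UI(X:Y\setminus Z)\le UI(X:Y\setminus(Z,M))+H(M)$.
- **(T)** *Triangle inequality.* $UI(X:Y\setminus Z)\le UI(X:Y\setminus W)+UI(X:W\setminus Z)$.
- **(P)** *Public messages.* If $F$ is a function of $X$, then $UI((X,F):(Y,F)\setminus(Z,F))\le UI(X:Y\setminus Z)$.

We call a decomposition *regular* if it satisfies (∗) and these seven conditions. It has not been clear how much freedom they leave. Among the decompositions examined by Rauh et al. [8], only $\widetilde{UI}$ is both additive and continuous, and they left open whether any other is asymptotically continuous and free of locking. The later formula of [9] is additive, but carries no general guarantee of non-negative synergy.

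In this paper we determine the freedom exactly. A *questionnaire* for $X$ is a sequence $V=(V_1,\dots,V_k)$ of finite random variables such that $V-X-(Y,Z)$ is a Markov chain. Put $V^i=(V_1,\dots,V_i)$. The *advantage* of $Y$ over $Z$ in round $i$ is

$$g_i=MI(V_i:Y|V^{i-1})-MI(V_i:Z|V^{i-1}).$$

With $g^+=\max\{g,0\}$, we define

$$\underline{UI}(X:Y\setminus Z)=\sup_V\ \sum_i g_i^+,\tag{3}$$

where the supremum runs over questionnaires of all lengths.

**Theorem 1.** *Let $UI$ be a bivariate information decomposition.*

1. *If $UI$ satisfies (M), then $UI\ge\underline{UI}$.*
2. *If $UI$ satisfies (B), (A) and (L), then $UI\le\widetilde{UI}$.*
3. *The function $\underline{UI}$ is a regular decomposition. For $0<t\le1$, the decomposition $(1-t)\underline{UI}+t\,\widetilde{UI}$ is regular and has the Blackwell property.*

*In particular, at every $P$, the values of the regular decompositions form exactly the interval $[\underline{UI},\widetilde{UI}]$.*

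Neither bound assumes (∗) or continuity. Some hypothesis such as (M) is needed for a non-trivial lower bound, since the smallest function allowed by (1) and (2), namely $(MI(X:Y)-MI(X:Z))^+$, satisfies (∗).

The interval can be as wide as (1) permits. The examples that show this also settle a question from cryptography. Let $K_\to(X:Y\|Z)$ and $K_\leftrightarrow(X:Y\|Z)$ be the one-way and two-way secret key rates of $X$ and $Y$ against an eavesdropper $Z$. It is known that $K_\to\le\widetilde{UI}$ [6], and it was conjectured in [7] that $\widetilde{UI}\le K_\leftrightarrow$.

**Theorem 2.** *For every $\epsilon>0$ there are two distributions with $MI(X:Y)>0$ and the following properties.*

1. *For the first, $\widetilde{UI}(X:Y\setminus Z)\ge(1-\epsilon)MI(X:Y)$, while $\underline{UI}(X:Y\setminus Z)=K_\leftrightarrow(X:Y\|Z)=0$.*
2. *For the second, $\underline{UI}(X:Y\setminus Z)\ge(1-\epsilon)MI(X:Y)$, while $K_\leftrightarrow(X:Y\|Z)\le\epsilon\, MI(X:Y)$.*

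The first part refutes the conjecture. By Theorem 1, the second part shows that it cannot be repaired by passing to any other target-monotone decomposition, or by inserting a constant factor.

Section 2 gives both endpoints an operational meaning and derives the two bounds. Section 3 studies $\underline{UI}$, completes the proof of Theorem 1 and gives a closed formula for binary targets. Section 4 compares $\underline{UI}$ with the key rates. Theorem 2 is proved by two of the examples in Section 5, and Section 6 lists open problems. Three technical proofs are collected in the appendix.

## 2 Operational interpretation

The relation $\sqsupseteq_X$ tells us whether $Y$ has an advantage over $Z$, but not how large it is. We can measure the advantage by what $Y$ gains from it, or by what it costs $Z$ to catch up.

Consider first two forecasters who observe $Y$ and $Z$, respectively. In round $i$ each states a distribution for $V_i$. Then $V_i$ is announced, and each is scored by the logarithm of the probability she gave to the outcome. Under optimal play, the expected difference of their scores is

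$$H(V_i|Z,V^{i-1})-H(V_i|Y,V^{i-1})=g_i.$$

Thus $\underline{UI}$ is the supremum of the lead that the first forecaster can expect if she selects, in advance, the questions and the rounds that count. Every target-monotone decomposition must credit her with this lead.

**Lemma 3.** *If a decomposition $UI$ satisfies (M), then $UI\ge\underline{UI}$.*

*Proof.* Let $V$ be a questionnaire of length $k$, and put $a_i=UI(V^i:Y\setminus Z)$ and $b_i=UI(V^i:Z\setminus Y)$. By (1), $a_0=0$. By (M), both sequences are non-decreasing, and $a_k\le UI(X:Y\setminus Z)$. By (2) and the chain rule,

$$(a_i-a_{i-1})-(b_i-b_{i-1})=g_i.$$

Hence $a_i-a_{i-1}\ge g_i^+$. Summing over $i$ proves the claim. ∎

Now suppose that an adviser who knows $X$ and $Z$ may send a message to the observer of $Z$. The two may share random numbers.

**Definition 4.** *Sufficient advice* is a pair $(R,M)$ of finite random variables such that $R$ is independent of $(X,Y,Z)$ and $(Z,R,M)\sqsupseteq_XY$. Let $\operatorname{Adv}(X:Y\setminus Z)$ be the infimum of $H(M)$ over all sufficient advice.

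The same message has to serve for all decision problems, and no loss of reward is tolerated.

**Proposition 5.** *With $t=\widetilde{UI}(X:Y\setminus Z)$,*

$$t\le\operatorname{Adv}(X:Y\setminus Z)\le t+2\log(t+1)+8.$$

*Consequently, the advice needed for $n$ independent copies of $(X,Y,Z)$ is $nt+O(\log n)$.*

The proof, given in the appendix, is a short application of the channel simulation theorem of Li and El Gamal [10]. The closest earlier statement is Kolchinsky's identification of $MI(X:Z)+\widetilde{UI}(X:Y\setminus Z)$ with the least information carried by a variable that dominates both $Y$ and $Z$ [11].

**Lemma 6.** *If a decomposition $UI$ satisfies (B), (A) and (L), then $UI\le\widetilde{UI}$.*

*Proof.* Let $(R,M)$ be sufficient advice. Apply (A) with the second triple $(\text{const},\text{const},R)$, whose unique information is zero. Together with (L) and (B), this gives

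$$UI(X:Y\setminus Z)=UI(X:Y\setminus(Z,R))\le UI(X:Y\setminus(Z,R,M))+H(M)=H(M).$$

So $UI\le\operatorname{Adv}$. For $n$ independent copies, (A) and Proposition 5 yield $n\,UI\le n\,\widetilde{UI}+O(\log n)$. Let $n\to\infty$. ∎

## 3 Properties

The advantages $g_i$ depend only on the channel from $X$ to $V$ and on the marginals of $(X,Y)$ and $(X,Z)$. When further variables are present, we may therefore assume that $V$ is conditionally independent of all of them given its target.

### 3.1 Positivity, monotonicity and additivity

**Lemma 7.** *The function $\underline{UI}$ is a decomposition with $\underline{UI}\le\widetilde{UI}$. It satisfies (∗), (B) and (M).*

*Proof.* Property (∗) was just observed. We have $g_i^+\le MI(V_i:Y|V^{i-1})$ and

$$g_i^+\le MI(V_i:(Y,Z)|V^{i-1})-MI(V_i:Z|V^{i-1})=MI(V_i:Y|Z,V^{i-1}).$$

Summing and using data processing gives (1). Applying (1) to each $Q\in\Delta_P$ gives $\underline{UI}\le\widetilde{UI}$, and hence (B).

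Appending a round cannot decrease the sum in (3). So it suffices to consider questionnaires whose last variable is $X$. For these,

$$\sum_i g_i^+-\sum_i(-g_i)^+=\sum_ig_i=MI(X:Y)-MI(X:Z).$$

Exchanging $Y$ and $Z$ replaces $g_i$ by $-g_i$, so taking suprema proves (2).

Finally, if $X'-X-(Y,Z)$ is a Markov chain, every questionnaire for $X'$ is a questionnaire for $X$ with the same advantages. This proves (M). ∎

The next lemma says that knowledge common to both observers can be treated as an opening round.

**Lemma 8.** *If $(\hat X,W)-X-(Y,Z)$ is a Markov chain, then*

$$\underline{UI}(\hat X:(Y,W)\setminus(Z,W))\le\underline{UI}(X:Y\setminus Z).$$

*Proof.* Let $V$ be a questionnaire for $\hat X$. In the advantage of $(Y,W)$ over $(Z,W)$, the two terms $MI(V_i:W|V^{i-1})$ cancel. What remains is

$$MI(V_i:Y|W,V^{i-1})-MI(V_i:Z|W,V^{i-1}).\tag{4}$$

Since $(W,V)-X-(Y,Z)$ is a Markov chain, $(W,V_1,\dots,V_k)$ is a questionnaire for $X$. Its advantage in round $i+1$ is (4). ∎

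**Lemma 9.** *The function $\underline{UI}$ satisfies (T), (L), (P) and (A).*

*Proof.* In each round, the advantage of $Y$ over $Z$ is the sum of the advantages of $Y$ over $W$ and of $W$ over $Z$. Since $(a+b)^+\le a^++b^+$, we obtain (T). Property (L) follows from (T) with $W=(Z,M)$, because

$$\underline{UI}(X:(Z,M)\setminus Z)\le MI(X:M|Z)\le H(M).$$

Property (P) is Lemma 8 with $\hat X=(X,F)$ and $W=F$.

For (A), let $X=(X_1,X_2)$. Run a questionnaire for $X_1$ and then an independent one for $X_2$. By independence, every round keeps its advantage, so $\underline{UI}$ is superadditive. Conversely, (T) and Lemma 8 give

$$
\begin{aligned}
\underline{UI}(X:(Y_1,Y_2)\setminus(Z_1,Z_2))
&\le\underline{UI}(X:(Y_1,Y_2)\setminus(Z_1,Y_2))+\underline{UI}(X:(Z_1,Y_2)\setminus(Z_1,Z_2))\\
&\le\underline{UI}(X_1:Y_1\setminus Z_1)+\underline{UI}(X_2:Y_2\setminus Z_2).
\end{aligned}
$$

Here we used the Markov chains $(X,Y_2)-X_1-(Y_1,Z_1)$ and $(X,Z_1)-X_2-(Y_2,Z_2)$. ∎

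Exchanging one coordinate at a time is a classical device for wiretap channels [12].

### 3.2 Dependence on the prior

Fix the channels from $X$ to $Y$ and from $X$ to $Z$, and let the distribution $p$ of $X$ vary. Write

$$u(p)=\underline{UI}(X:Y\setminus Z),\qquad f(p)=MI(X:Y)-MI(X:Z).$$

**Lemma 10.** *If $p=\sum_tw_tp_t$ is a finite mixture, then*

$$\sum_tw_tu(p_t)\le u(p)\le\sum_tw_tu(p_t)+H(w).$$

*Proof.* Let $T$ be the label of the mixture component, with $T-X-(Y,Z)$ a Markov chain.

For the first inequality, choose a questionnaire for each $p_t$, with advantages $g_i^{(t)}$. Announce $T$, and then run these questionnaires one after another, letting the rounds that belong to $t$ return a blank unless $T=t$. Those rounds have advantages $w_tg_i^{(t)}$. Now take suprema.

For the second inequality, let $V$ be a questionnaire for $p$, and let $g_i^{(t)}$ be its advantages conditional on $T=t$. The chain rule gives

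$$
\begin{aligned}
MI(V_i:Y|V^{i-1})&\le MI(V_i:T|V^{i-1})+MI(V_i:Y|T,V^{i-1}),\\
MI(V_i:Z|V^{i-1})&=MI(V_i:T|V^{i-1})+MI(V_i:Z|T,V^{i-1})-MI(V_i:T|Z,V^{i-1}).
\end{aligned}
$$

Therefore

$$g_i^+\le\sum_tw_t\big(g_i^{(t)}\big)^++MI(V_i:T|Z,V^{i-1}).$$

The last terms add up to $MI(V:T|Z)\le H(w)$. ∎

The supremum (3) involves arbitrarily many rounds, so its continuity is not automatic. In the appendix we derive it from Lemma 10 and (T). Let $h$ denote the binary entropy.

**Lemma 11.** *If $P$ and $P'$ have total variation distance $\epsilon\le1/4$, then*

$$|\underline{UI}_P-\underline{UI}_{P'}|\le5\epsilon\log|\mathcal X|+3h(2\epsilon).$$

For $\epsilon>1/4$ the difference is at most $\log|\mathcal X|\le4\epsilon\log|\mathcal X|$. Thus $\underline{UI}$ satisfies (C).

*Proof of Theorem 1.* The first two statements are Lemmas 3 and 6. By Lemmas 7, 9 and 11, $\underline{UI}$ is regular. Conditions (1) and (2), and all the conditions that define regularity, are preserved by convex combinations. Since $0\le\underline{UI}\le\widetilde{UI}$, the combination with weight $t>0$ on $\widetilde{UI}$ vanishes exactly when $\widetilde{UI}$ does. As $t$ runs through $[0,1]$, the combinations take all values in the interval. ∎

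There is also a dual description, which provides upper bounds on $\underline{UI}$.

**Proposition 12.** *The function $u$ is the smallest non-negative function $v$ on the simplex of priors for which both $v$ and $v-f$ are concave.*

*Proof.* By Lemma 10, $u$ is concave. By (2), $u-f$ is the corresponding function with $Y$ and $Z$ exchanged, so it is concave as well.

Let $v$ be any function as in the statement. Given a questionnaire, let $\pi_i$ be the posterior distribution of $X$ given $V^i$. The $\pi_i$ form a martingale starting at $p$. Since

$$MI(V_i:Y|V^{i-1})=MI(X:Y|V^{i-1})-MI(X:Y|V^i),$$

and likewise for $Z$, we have $g_i=\mathbb Ef(\pi_{i-1})-\mathbb Ef(\pi_i)$. Jensen's inequality for $v$ and for $v-f$ now gives

$$g_i^+\le\mathbb Ev(\pi_{i-1})-\mathbb Ev(\pi_i).$$

These bounds telescope to at most $v(p)$. ∎

Thus $f=u-(u-f)$ is the minimal way of writing $f$ as a difference of non-negative concave functions. Such representations are classical [13], as is the duality between martingale inequalities and concave majorants; see [14].

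### 3.3 Vanishing unique information and binary targets

The channel to $Z$ is called *less noisy* than the channel to $Y$ [15] if $MI(U:Z)\ge MI(U:Y)$ for every prior and every Markov chain $U-X-(Y,Z)$. By the formula for $g_1$ in the last proof, this says that $f$ is convex. Gomes and Figueiredo [16] used this order to define an intersection information. Here it comes out of target monotonicity.

**Corollary 13.** *If $p$ has full support, then $\underline{UI}(X:Y\setminus Z)=0$ if and only if the channel to $Z$ is less noisy than the channel to $Y$.*

*Proof.* If $f$ is convex, take $v=0$ in Proposition 12. Conversely, a non-negative concave function that vanishes at an interior point vanishes everywhere. In that case $-f=u-f$ is concave. ∎

Now let $\mathcal X=\{0,1\}$, and identify the prior with $p=P(X=1)$. If $\kappa$ is the channel from $X$ to $Y$, its Fisher information is the rational function

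$$J_Y(q)=\sum_y\frac{(\kappa(1;y)-\kappa(0;y))^2}{(1-q)\kappa(0;y)+q\,\kappa(1;y)},\qquad0<q<1,$$

where outputs that never occur are omitted. Put $G(p,q)=(\min\{p,q\}-pq)/\ln2$. As a function of $p$, the mutual information $MI(X:Y)$ is continuous, vanishes at $0$ and $1$, and has second derivative $-J_Y/\ln 2$. Hence

$$MI(X:Y)=\int_0^1G(p,q)J_Y(q)\,dq.$$

**Proposition 14.** *If $X$ is binary, then*

$$\underline{UI}(X:Y\setminus Z)=\int_0^1G(p,q)\,\big(J_Y(q)-J_Z(q)\big)^+\,dq.$$

*Proof.* Call the integral $v(p)$. It is non-negative and concave, and $v-f=\int G\,(J_Z-J_Y)^+$ is concave. So $u\le v$ by Proposition 12.

Conversely, take second derivatives on $(0,1)$ in the sense of distributions. Since $u$ and $u-f$ are concave, the measure $-(\ln2)\,u''$ dominates both $0$ and $(J_Y-J_Z)\,dq$. It therefore dominates $(J_Y-J_Z)^+dq$, so $u-v$ is concave. This function is continuous on $[0,1]$ and vanishes at both ends. Hence $u\ge v$. ∎

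For binary targets we can now say exactly when the interval in Theorem 1 is a single point.

**Corollary 15.** *Let $X$ be binary with $0<p<1$. Then $\underline{UI}=\widetilde{UI}$ if and only if $Y\sqsupseteq_XZ$ or $Z\sqsupseteq_XY$.*

*Proof.* By (2), the gap $\widetilde{UI}-\underline{UI}$ is symmetric in $Y$ and $Z$. If one variable dominates the other, the gap is zero by (B).

For the converse, let $W=(Y,Z)$ under a minimizer $Q\in\Delta_P$. By data processing for Fisher information, $J_W\ge\max\{J_Y,J_Z\}$. Moreover,

$$\widetilde{UI}(X:Y\setminus Z)=\int G\,(J_W-J_Z),\qquad \widetilde{UI}-\underline{UI}=\int G\,\big(J_W-\max\{J_Y,J_Z\}\big).$$

If the gap vanishes, then $J_W=\max\{J_Y,J_Z\}$ on $(0,1)$. One of the rational functions $J_W-J_Y$ and $J_W-J_Z$ then has infinitely many zeros, and so it vanishes identically. Hence one of the two values of $\widetilde{UI}$ is zero, and the Blackwell property gives the claim. ∎

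## 4 Comparison with secret key rates

In the source model of key agreement, two parties observe independent copies of $X$ and of $Y$, and an eavesdropper observes the copies of $Z$. The parties may talk in public. The largest rate at which they can agree on a secret key is $K_\leftrightarrow(X:Y\|Z)$. If only the observer of $X$ may speak, it is $K_\to(X:Y\|Z)$. We need three published facts.

- **(K1)** $K_\to(X:Y\|Z)$ is the maximum of $g_2$ over questionnaires of length two (Ahlswede and Csiszár [17, Theorem 1]).
- **(K2)** If $(X,Y)-Z-U$ is a Markov chain, then $K_\leftrightarrow(X:Y\|Z)\le MI(X:Y|U)$ (Maurer and Wolf [18]).
- **(K3)** For any jointly distributed $X,Y,Z,Z'$,
$$K_\leftrightarrow(X:Y\|Z)\le K_\leftrightarrow(X:Y\|Z')+K_\to((X,Y):Z'\|Z)$$
(Gohari and Anantharam [19, Theorem 4]).

By (K1), the inequality $K_\to\le\widetilde{UI}$ of [6] refines to

$$K_\to(X:Y\|Z)\le\underline{UI}(X:Y\setminus Z)\le\widetilde{UI}(X:Y\setminus Z).\tag{5}$$

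The key rate counts a single round, whereas $\underline{UI}$ counts all favourable rounds. Theorem 2 shows that the ratio is unbounded at each of the two inequalities.

To bound $K_\leftrightarrow$, we compare the eavesdropper with a fictitious one who can make $X$ and $Y$ conditionally independent. This method comes from [19, 20]. Pauwels, Gisin and Renner [21] recently used it to prove that bound information exists. In their main example $Z\sqsupseteq_XY$, so that example does not test the conjecture of [7].

A *sign* is a random variable with values $\pm1$. Fix functions $\chi_1,\dots,\chi_N:\mathcal X\to\{\pm1\}$, a number $0<\tau\le1$, and numbers $0<\rho_n\le\tau/4$. Define the following variables.

- Given $X$, the vector $Y$ consists of independent signs $Y_n$ with means $\rho_n\chi_n(X)$.
- The vector $Y'$ arises by multiplying each $Y_n$ by an independent sign of mean $\tau$.
- Given $X$, the vector $W$ consists of independent signs $W_n$ with means $(4\rho_n/\tau)\chi_n(X)$.
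- The variable $Z_0$ is the output of an arbitrary channel applied to $X$.

We take $(Y,Y')$, $W$ and $Z_0$ to be conditionally independent given $X$, and we put $Z=(Y',Z_0)$.

**Lemma 16.** *In this situation, $K_\leftrightarrow(X:Y\|Z)\le K_\to(X:W\|Z_0)$.*

*Proof.* Apply (K3) with $Z'=(Y',W)$.

We start with the second term. Let $(V_1,V_2)$ be a questionnaire for $(X,Y)$. As in (4), the advantage of $Z'$ over $Z$ in its second round is

$$MI(V_2:W|Y',V_1)-MI(V_2:Z_0|Y',V_1).$$

Since $(Y',V_1,V_2)-X-(W,Z_0)$ is a Markov chain, (K1) bounds this by $K_\to(X:W\|Z_0)$.

It remains to show that the first term vanishes. Put $t=\tau/2$ and $s_n=2\rho_n/\tau$, so that $s_nt=\rho_n$. Let

$$a_n=\frac{s_n(1-t^2)}{1-\rho_n^2}\le s_n,\qquad b_n=\frac{t(1-s_n^2)}{1-\rho_n^2}\le t.$$

Independently for each $n$, let $U_n$ equal $W_n$ with probability $a_n/(2s_n)$, equal $Y_n'$ with probability $b_n/\tau$, and be a fair sign otherwise. Both probabilities are at most $1/2$, so this defines a channel from $Z'$ to $U$. Given $(X,Y)$, the $U_n$ are independent with means $a_n\chi_n(X)+b_nY_n$.

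We have $a_n+\rho_nb_n=s_n$ and $b_n+\rho_na_n=t$. Therefore

$$
\begin{aligned}
P(y,u|x)&=4^{-N}\prod_n\big(1+\rho_n\chi_n(x)y_n\big)\big(1+u_n(a_n\chi_n(x)+b_ny_n)\big)\\
&=4^{-N}\prod_n\big(1+s_nu_n\chi_n(x)\big)\big(1+t\,u_ny_n\big).
\end{aligned}
$$

For fixed $u$, this is a function of $x$ times a function of $y$. So $MI(X:Y|U)=0$, and (K2) gives $K_\leftrightarrow(X:Y\|Z')=0$. ∎

## 5 Examples

**Example 17 (standard examples).** If the pairs $(X,Y)$ and $(X,Z)$ have the same distribution, both bounds vanish. If $X=(Y,Z)$, the questionnaire $(Z,Y)$ has $g_2=H(Y|Z)=MI(X:Y|Z)$, so both bounds equal $H(Y|Z)$. In particular, $\underline{UI}$ satisfies the identity axiom $SI((Y,Z):Y;Z)=MI(Y:Z)$.

Every system in Table 1 of [1] is of one of these two kinds, or is an independent product of such systems. All regular decompositions therefore agree on that table.

**Example 18 (a first gap).** Let $X,A,B$ be independent uniform bits, and let $Y=XA$ and $Z=(1-X)B$. Then $J_Y(q)=1/(q(2-q))$ and $J_Z(q)=1/(1-q^2)$. These functions cross at $q=1/2$. Proposition 14 gives

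$$\underline{UI}=\frac1{2\ln2}\int_0^{1/2}\Big(\frac1{2-q}-\frac q{1-q^2}\Big)dq=\frac14\log\frac43\approx0.104.$$

Here $\Delta_P=\{P\}$, so $\widetilde{UI}=MI(X:Y|Z)=\frac12-\frac34\log\frac43\approx0.189$. Thus the decompositions in part 3 of Theorem 1 are pairwise distinct. Regularity and the Blackwell property together do not characterize $\widetilde{UI}$.

**Example 19 (proof of Theorem 2, part 1).** In the setting of Lemma 16, let $X$ be a fair sign, $N=1$, $\chi_1(x)=x$ and $\rho_1=\rho=\tau^3$, where $\tau<1/17$. Then $W$ has conditional mean $4\tau^2X$. Let $Z_0=X$ with probability $\alpha=16\tau^4$, and let $Z_0=0$ otherwise.

The Fisher informations are

$$J_{Z_0}(q)=\frac{\alpha}{q(1-q)},\qquad J_W(q)=\frac{\alpha}{r(1-r)},\qquad r=\tfrac12+4\tau^2\big(q-\tfrac12\big).$$

Since $r$ is at least as close to $1/2$ as $q$ is, $J_W\le J_{Z_0}$. So $\underline{UI}(X:W\setminus Z_0)=0$ by Proposition 14. Lemma 16 and (5) give $K_\leftrightarrow(X:Y\|Z)=0$. Since $W\sqsupseteq_XY$ and $Z\sqsupseteq_XZ_0$, properties (T) and (B) give $\underline{UI}(X:Y\setminus Z)=0$.

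To bound $\widetilde{UI}$, let $Q\in\Delta_P$. The function $m(Z)=\mathbb E[X|Z]$ is the same under $Q$ as under $P$. It equals $Z_0$ if $Z_0\ne0$, and it equals $\rho\tau Y'$ otherwise. Hence $\mathbb E|m(Z)|\le\alpha+\rho\tau=17\tau\rho$, and

$$\mathbb E_Q\operatorname{Cov}_Q(X,Y|Z)=\rho-\mathbb E_Q[m(Z)Y]\ge\rho(1-17\tau).$$

The covariance of two signs is at most, in absolute value, the $\ell_1$-distance between their joint distribution and the product of their marginals. The inequalities of Pinsker and Jensen therefore give

$$MI_Q(X:Y|Z)\ge\frac{\rho^2(1-17\tau)^2}{2\ln2}.$$

On the other hand, $MI(X:Y)=\rho^2/(2\ln2)+O(\rho^4)$. So $\widetilde{UI}(X:Y\setminus Z)/MI(X:Y)\to1$ as $\tau\to0$. ∎

For the last example we let favourable and unfavourable rounds alternate, in such a way that no single round can collect more than a few of the favourable ones. The pattern resembles the bi-martingales of Aumann and Hart [22].

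For $\emptyset\ne S\subseteq\{1,\dots,2k\}$ and $x\in\{\pm1\}^{2k}$, let $\chi_S(x)=\prod_{i\in S}x_i$. Call $S$ *odd* or *even* according to the parity of $\max S$. For a function $\delta$ on $\{\pm1\}^{2k}$, put

$$\hat\delta(S)=\sum_x\delta(x)\chi_S(x),\qquad\Lambda_i(\delta)=2^{1-i}\sum_{\max S=i}\hat\delta(S)^2.$$

**Lemma 20.** *If $\delta$ is a difference of two probability distributions, then*

$$\sum_{i\text{ odd}}\Lambda_i(\delta)\le6+\sum_{i\text{ even}}\Lambda_i(\delta).$$

The point is that the constant does not depend on $k$. The proof is in the appendix.

**Example 21 (proof of Theorem 2, part 2).** Let $X=(X_1,\dots,X_{2k})$ be uniform on $\{\pm1\}^{2k}$. In the setting of Lemma 16, use one coordinate for each odd set $S$, with function $\chi_S$ and

$$\rho_S=\rho\,2^{(1-\max S)/2}.$$

Let $Z_0=(S,\chi_S(X))$, where $S$ is drawn independently and uniformly from the $N_0$ even sets. We fix $k$ and $\tau$, assume $16\rho^2/\tau^2\le1/N_0$, and let $\rho\to0$. The constants in $O(\cdot)$ may depend on $k$ and $\tau$. Put $\gamma=\rho^2/(2\ln2)$.

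Given $X$, each of $Y$, $Y'$ and $W$ consists of independent signs with means $\theta\rho_S\chi_S(X)$, where $\theta=1$, $\tau$ and $4/\tau$, respectively. If $X$ has distribution $q$, such a vector has distribution

$$P^\theta_q(y)=2^{-N}\Big(1+\theta\sum_{S\text{ odd}}\rho_S\,\hat q(S)\,y_S+O(\rho^2)\Big).$$

The coordinates $y_S$ are orthonormal under the uniform distribution. Expanding the divergence to second order gives, uniformly in $q$ and $q'$,

$$D(P^\theta_{q'}\|P^\theta_q)=\theta^2\gamma\sum_{i\text{ odd}}\Lambda_i(q'-q)+O(\rho^3).\tag{6}$$

*The unique information is large.* Use the questionnaire $(X_1,\dots,X_{2k})$, with posteriors $\pi_i$. We have $\hat\pi_i(S)=\chi_S(X)$ if $\max S\le i$, and $\hat\pi_i(S)=0$ otherwise. So $\Lambda_j(\pi_i-\pi_{i-1})$ is $1$ for $j=i$ and $0$ for $j\neq i$. By (6), $MI(X_i:Y|X^{i-1})$ equals $\gamma+O(\rho^3)$ for odd $i$ and $O(\rho^3)$ for even $i$. The same calculation applies to $Y'$, and so

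$$MI(X:Y)=k\gamma+O(\rho^3),\qquad MI(X:Y')=\tau^2k\gamma+O(\rho^3).$$

If $i$ is odd and $S$ is even, then $\chi_S(X)$ is either a function of $X^{i-1}$ or independent of $X^i$. Thus $MI(X_i:Z_0|X^{i-1})=0$ for odd $i$. It follows that

$$\sum_{i\text{ odd}}MI(X_i:Z|X^{i-1})=\sum_{i\text{ odd}}MI(X_i:Y'|Z_0,X^{i-1})\le MI(X:Y'|Z_0)\le MI(X:Y').$$

The last step uses the Markov chain $Y'-X-Z_0$. Counting only the odd rounds, we obtain

$$\underline{UI}(X:Y\setminus Z)\ge(1-\tau^2)k\gamma-O(\rho^3).\tag{7}$$

*The key rate is small.* Let $P^0_q$ be the distribution of $Z_0$ when $X$ has distribution $q$, and let $\delta=q'-q$. Pinsker's inequality, applied for each even $S$, gives

$$D(P^0_{q'}\|P^0_q)\ge\frac1{2N_0\ln2}\sum_{S\text{ even}}\hat\delta(S)^2\ge\frac{16\gamma}{\tau^2}\sum_{i\text{ even}}\Lambda_i(\delta).$$

Together with (6) and Lemma 20, this shows that

$$D(P^{4/\tau}_{q'}\|P^{4/\tau}_q)-D(P^0_{q'}\|P^0_q)\le\frac{96\gamma}{\tau^2}+O(\rho^3).$$

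For any questionnaire of length two, the advantage of $W$ over $Z_0$ in the second round is the expectation of the left side at its posteriors $q=\pi_1$ and $q'=\pi_2$. By (K1) and Lemma 16,

$$K_\leftrightarrow(X:Y\|Z)\le\frac{96\gamma}{\tau^2}+O(\rho^3).\tag{8}$$

Given $0<\epsilon<1$, choose $\tau^2=\epsilon/2$ and $k>192/\epsilon^2$. Divide (7) and (8) by $MI(X:Y)=k\gamma+O(\rho^3)$. For small $\rho$, the first ratio exceeds $1-\epsilon$ and the second is below $\epsilon$. ∎

## 6 Outlook

The regular decompositions have a largest and a smallest element. The largest measures the advice that $Z$ needs in order to match $Y$. The smallest measures the lead that $Y$ can build up over $Z$ by forecasting. Example 19 shows that a positive cost need not come with any gain. Selecting a point of the interval therefore takes a further principle, such as assumption (∗∗) of [1], which selects the upper endpoint.

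Several questions remain open. For targets with more than two states, questionnaires bound $\underline{UI}$ from below and Proposition 12 bounds it from above, but we do not know an efficient algorithm. We also do not know how to extend Corollary 15 to such targets. Finally, Theorem 1 describes the values of the regular decompositions at each single distribution. It does not describe the convex set of all regular decompositions, whose other extreme points, if there are any, would be of interest.

## Appendix: Technical proofs

*Proof of Proposition 5.* Let $(R,M)$ be sufficient advice. By Blackwell's theorem there is a Markov chain $X-(Z,R,M)-Y'$ such that the distribution of $(X,Y',Z)$ lies in $\Delta_P$. Hence

$$t\le MI(X:Y'|Z)\le MI(X:(R,M)|Z)=MI(X:M|Z,R)\le H(M).$$

For the upper bound we use the strong functional representation lemma [10, Theorem 1]. It says that for finite random variables $A,B$ there are a finite random variable $R$, independent of $A$, and a function $\phi$, such that $(A,\phi(A,R))$ is distributed as $(A,B)$ and

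$$H(\phi(A,R)|R)\le MI(A:B)+\log(MI(A:B)+1)+4.$$

Let $Q\in\Delta_P$ attain $t$. For each $z$ of positive probability, apply the lemma to the distribution of $(X,Y)$ under $Q(\cdot|z)$, obtaining $R_z$ and $\phi_z$. Take the $R_z$ independent of one another and of $(X,Y,Z)$. Put $R=(R_z)_z$ and $Y'=\phi_Z(X,R_Z)$. Then $(X,Y',Z)$ has distribution $Q$, and by Jensen's inequality

$$H(Y'|Z,R)\le t':=t+\log(t+1)+4.$$

Given $(Z,R)$, list the values of $Y'$ in order of decreasing probability, and let $M$ be the position of $Y'$ in this list. Then $Y'$ is a function of $(Z,R,M)$, so $(R,M)$ is sufficient advice. The $m$-th value has probability at most $1/m$, and therefore $\mathbb E\log M\le t'$.

Let $L=\lfloor\log M\rfloor$. Given $L$, the variable $M$ has at most $2^L$ values. A non-negative integer variable with mean at most $t'$ has entropy at most $\log(e(t'+1))$. Since $t'+1\le5(t+1)$ and $\log(5e)<4$, we obtain

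$$H(M)\le\mathbb EL+H(L)\le t'+\log(e(t'+1))\le t+2\log(t+1)+8.$$

The statement about $n$ copies follows from the additivity of $\widetilde{UI}$. ∎

*Proof of Lemma 11.* Let $p,p'$ be the distributions of $X$ under $P,P'$, and let $\eta\le\epsilon$ be their total variation distance. Put $\bar P(x,y,z)=p'(x)P(y,z|x)$, choosing the conditional distribution arbitrarily where $p(x)=0$.

The distributions $P$ and $\bar P$ have the same channels. Write $p=(1-\eta)r+\eta q$ and $p'=(1-\eta)r+\eta q'$ with probability distributions $r,q,q'$. Since $0\le u\le\log|\mathcal X|$, Lemma 10 gives

$$u(p)\le(1-\eta)u(r)+\eta\log|\mathcal X|+h(\eta)\le u(p')+\eta\log|\mathcal X|+h(\eta).$$

By symmetry, $|\underline{UI}_P-\underline{UI}_{\bar P}|\le\epsilon\log|\mathcal X|+h(\epsilon)$.

The distributions $\bar P$ and $P'$ have the same prior, and their distance is at most $2\epsilon$. Couple $(X,Y,Z)\sim\bar P$ and $(X,Y',Z')\sim P'$ so that $(Y,Z)\ne(Y',Z')$ has probability at most $2\epsilon$. If $E$ is the indicator of this event, then

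$$\underline{UI}(X:Y\setminus Y')\le MI(X:Y|Y')\le H(E)+MI(X:Y|Y',E)\le h(2\epsilon)+2\epsilon\log|\mathcal X|.$$

The same bound holds for the ordered pairs $(Y',Y)$, $(Z,Z')$ and $(Z',Z)$. Two applications of (T) give

$$|\underline{UI}_{\bar P}-\underline{UI}_{P'}|\le2h(2\epsilon)+4\epsilon\log|\mathcal X|.$$

Adding the two estimates and using $h(\epsilon)\le h(2\epsilon)$ proves the lemma. ∎

*Proof of Lemma 20.* For a word $w\in\{\pm1\}^i$, let $\delta(w)$ be the sum of $\delta(x)$ over all $x$ that begin with $w$. Then $|\delta(w)|\le1$. Put

$$n_i=\sum_{w\in\{\pm1\}^i}\delta(w)^2,\qquad\ell_i=\sum_{w\in\{\pm1\}^i}|\delta(w)|,\qquad d_i=\ell_i-\ell_{i-1}.$$

We have $n_0=\ell_0=0$, $d_i\ge0$ and $\sum_id_i\le2$. By Parseval's identity,

$$\Lambda_i=\sum_{w\in\{\pm1\}^{i-1}}\big(\delta(w,+1)-\delta(w,-1)\big)^2.$$

The parallelogram law therefore gives

$$2n_i=n_{i-1}+\Lambda_i.\tag{9}$$

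For $a,b\in[-1,1]$ we have $(a-b)^2\le(a+b)^2+2(|a|+|b|-|a+b|)$. This is clear if $ab\ge0$, and otherwise it says that $4|ab|\le4\min\{|a|,|b|\}$. Summing over $w$ yields

$$\Lambda_i\le n_{i-1}+2d_i.\tag{10}$$

By (9) and (10), $n_i\le n_{i-1}+d_i$. A second use of (9) gives

$$2n_{i+1}\le n_{i-1}+d_i+\Lambda_{i+1}.$$

Let $m=n_0+n_2+\dots+n_{2k-2}$, and sum the last inequality over odd $i$. Since $n_0=0$, the left side is at least $2m$. Hence $m\le2+\sum_{i\text{ even}}\Lambda_i$. Finally, summing (10) over odd $i$ gives

$$\sum_{i\text{ odd}}\Lambda_i\le m+4\le6+\sum_{i\text{ even}}\Lambda_i.\qquad∎$$
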